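# Global well-posedness of the original Kobayashi–Warren–Carter system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kobayashi–Warren–Carter system couples a heat equation with a measure potential to a total variation flow with a degenerate weight. Its unique solvability has been open even in one dimension. We prove that in every dimension it has a unique global weak solution for every bounded initial orientation and every initial order parameter in $[0,1]$ that is bounded away from zero. Global existence also holds when the initial order parameter vanishes. For every weak solution, the order parameter is positive at positive times and the orientation becomes constant in finite time.

## 1. Introduction

Kobayashi, Warren and Carter [KWC] modelled grain boundary motion by the system
$$
\tau_1v_t=\nu\Delta v+1-v-2sv|Du|,\qquad 
\tau_0v^2u_t=s\operatorname{div}\Big(v^2\frac{Du}{|Du|}\Big),\tag{1.1}
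$$
with positive constants $\tau_0,\tau_1,\nu,s$. Here $u$ is the crystal orientation and $v\in[0,1]$ is the degree of order. The term $|Du|$ is only a measure. The second equation is singular where $Du=0$, and both its sides degenerate where $v=0$.

### Previous results

Giga, Okamoto and Uesaka [GOU] computed the one-dimensional sharp-interface limit of the underlying energy. They pointed out that no well-posedness result was known for (1.1). The problem is stated as open, even in one dimension, in [GKKOSU] and again in December 2026 in [GKOS].

The existing theory replaces the second equation by equations of the type
$$
(v^2+\delta_1)u_t=\operatorname{div}\Big((v^2+\delta_2)\frac{Du}{|Du|}+\kappa\nabla u\Big),\qquad \delta_2+\kappa>0 .
$$

- For $\kappa>0$, Ito, Kenmochi and Yamazaki [IKY1, IKY2] proved existence, and uniqueness in one dimension.
- For $\kappa,\delta_1>0$, Mizuno and Shirakawa [MiS] proved uniqueness for regular data in low dimensions. Uniqueness for a pseudo-parabolic regularization is proved in [AMS].
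- For $\kappa=0$ and $\delta_1,\delta_2>0$, existence is due to Shirakawa, Watanabe and Yamazaki [SWY] in one dimension, and to Moll, Shirakawa and Watanabe [MS, MSW] in general. The paper [MSW] also shows that the $\omega$-limit points of $u$ are constants. Uniqueness was left open.

### The result

We remove all three regularizations. After rescaling $x$, $t$ and $u$, system (1.1) is the case $\delta=0$ of
$$
v_t=\Delta v+a(1-v)-v|Du|,\qquad \rho u_t=\operatorname{div}\Big(\rho\frac{Du}{|Du|}\Big),\qquad \rho=v^2+\delta, \tag{1.2}
$$
where $a>0$. We allow any $\delta\ge0$, which also covers the model example of [MSW].

The domain $\Omega$ is either a bounded, connected, smooth open subset of $\mathbb R^n$ with no-flux boundary conditions, or a flat torus. *Initial data* are measurable functions with $u_0\in L^\infty$ and $0\le v_0\le1$. They are *nondegenerate* if $\operatorname{ess\,inf}(v_0^2+\delta)>0$.

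Put $\mathcal T=H^1(\Omega)\cap L^\infty(\Omega)$. Functions in $H^1$ are identified with their precise representatives. These are defined $\mathcal H^{n-1}$-a.e., and hence $|D\xi|$-a.e. for every $\xi\in BV$ [AFP].

**Definition.** A *weak solution* on $[0,T]$ is a pair of bounded functions
$$u,v\in C([0,T];L^2)\cap H^1_{\rm loc}((0,T];L^2)$$
with $0\le v\le1$, $v\in L^2_{\rm loc}((0,T];H^1)$ and $\int_0^T|Du(t)|(\Omega)\,dt<\infty$, such that for a.e. $t$
$$
\int\big(v_t\psi+\nabla v\cdot\nabla\psi-a(1-v)\psi\big)+\int v\psi\,d|Du|=0\qquad(\psi\in\mathcal T),\tag{1.3}
$$
$$
\int\rho u_t(u-\xi)+\int\rho\,d|Du|\le\int\rho\,d|D\xi|\qquad(\xi\in BV\cap L^2).\tag{1.4}
$$

This is the formulation of [MSW], without the energy inequality and the additional bounds required there.

**Theorem 1.** *Let $n\ge1$, $a>0$ and $\delta\ge0$.*

**(a) Existence.** *All initial data admit a global weak solution with $|u|\le\|u_0\|_\infty$.*

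**(b) Uniqueness and stability.** *For nondegenerate data the weak solution is unique on every time interval. If uniformly bounded nondegenerate data converge in $L^2$ to nondegenerate data, then the solutions converge in $C([0,T];L^2)$ for every $T$.*

**(c) Regularity.** *Let $(u,v)$ be any global weak solution with $|u|\le M$. For all $t>0$ and all balls $B_r$,*
$$
|Du(t)|(B_r\cap\Omega)\le C\Big(r^{n-1}+\frac{r^n}{\min(t,1)}\Big),\qquad v(t)\ge\frac{\min(t,1)}C,\tag{1.5}
$$
*where $C=C(\Omega,a,\delta,M)$. For $p<\infty$ and a.e. $t\ge t_0>0$,*
$$
\|v_t\|_\infty+\|\nabla v\|_p+\|u_t\|_p\le C(\Omega,a,\delta,M,p,t_0).\tag{1.6}
$$
*The energy $E=\int(|\nabla v|^2+a(1-v)^2)+\int\rho\,d|Du|$ is locally absolutely continuous on $(0,\infty)$, and $E'=-\int(2v_t^2+\rho u_t^2)$.*

**(d) A single grain in finite time.** *For such a solution there is $T_*=T_*(\Omega,a,\delta,M)$ such that $u$ is constant on $\Omega\times[T_*,\infty)$, and $0\le1-v\le e^{-a(t-T_*)}$ there.*

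No smallness, continuity or finite energy of the data is assumed. We do not prove uniqueness from $t=0$ when $\delta=0$ and $\operatorname{ess\,inf}v_0=0$. In that case the theorem still shows that solutions which agree at a positive time agree afterwards.

### Method

The orientation moves on the scale $t\sim r$, while $v$ diffuses on the scale $t\sim r^2$. Local energy estimates for $u$ and $\log v$ on the cylinders $B_r\times(t-r,t)$ give (1.5), which removes the degeneracy (§3).

We then construct a solution with $u_t$ and $v_t$ of order $1/t$ (§4). This adapts the homogeneity and complete accretivity arguments of Bénilan and Crandall [BC1, BC2] to an unknown, time-dependent weight. See [HM] for the unweighted total variation flow.

The bound $1/t$ is too singular for a direct Gronwall argument. We therefore show first that any other weak solution agrees with the constructed one to infinite order at $t=0$ (§5).

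Throughout, $2\le p<\infty$, $\mu_t=|Du(t)|$ and $\phi=\log\rho$. Constants may depend on $\Omega,a,\delta$ and a bound $M$ for $|u|$.

## 2. Tools

### Calibrations

For a vector field $F$, we write $\operatorname{div}F$ for the functional $\psi\mapsto-\int F\cdot\nabla\psi$ on $C^1(\overline\Omega)$. Thus the statement $\operatorname{div}z\in L^2$ includes the no-flux condition.

Let $|z|\le1$, $\operatorname{div}z\in L^2$ and $\xi\in BV\cap L^2$. Anzellotti's pairing ([An], [ACM, Appendix C]) is a measure $(z,D\xi)$ satisfying
$$
|(z,D\xi)|\le|D\xi|,\qquad \int\psi\,d(z,D\xi)=-\int\xi\operatorname{div}(\psi z)\quad(\psi\in\mathcal T).\tag{2.1}
$$
The identity extends from smooth $\psi$ to $\mathcal T$ by mollification. We say that $z$ *calibrates* $\xi$ if $(z,D\xi)=|D\xi|$. It then also calibrates every positive multiple of $\xi$.

Suppose $z_i$ calibrates $u_i\in BV\cap L^\infty$. Let $U=u_1-u_2$ and $0\le\psi\in\mathcal T$. By (2.1),
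$$
-\int U\operatorname{div}(\psi z_2)\le\int\psi\,d(|Du_1|-|Du_2|)\le-\int U\operatorname{div}(\psi z_1).\tag{2.2}
$$
The upper bound does not require $u_2$ to be calibrated. Moreover, for nondecreasing $\beta\in C^1(\mathbb R)$,
$$
\int\beta(U)\operatorname{div}\big(\psi(z_1-z_2)\big)\le0.\tag{2.3}
$$
To prove this, we may assume $0\le\beta'\le1$. Then
$$
|D(u_1-\beta(U))|+|D(u_2+\beta(U))|\le|Du_1|+|Du_2|.\tag{2.4}
$$
For smooth functions (2.4) follows from the chain rule and the triangle inequality. In general it follows by strict approximation. Bounding the two terms on the left from below by their pairings with $z_1$ and $z_2$ gives (2.3).

**Lemma 2.** *Let $u\in BV\cap L^\infty$, $w\in L^2$ and $0\le\rho\in\mathcal T$, with $\phi=\log\rho\in H^1$. Then (1.4), with $w$ in place of $u_t$, holds if and only if some $z$ calibrates $u$ and satisfies $\rho w=\operatorname{div}(\rho z)$. In that case $w=\operatorname{div}z+z\cdot\nabla\phi$.*

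*Proof.* Sufficiency follows from (2.1). Conversely, the choices $\xi=0$ and $\xi=2u$ give $-\int\rho wu=\int\rho\,d|Du|$. Hence $|\int\rho w\xi|\le\int\rho|\nabla\xi|$ for $\xi\in H^1$. By Hahn–Banach, $\rho w=\operatorname{div}(\rho z)$ with $|z|\le1$.

Test this equation with $\psi/(\rho+\varepsilon)$ and let $\varepsilon\to0$. We obtain $\operatorname{div}z=w-z\cdot\nabla\phi\in L^2$. Now (2.1) gives $\int\rho\,d(|Du|-(z,Du))=0$. Since $\rho>0$ at every Lebesgue point of $\phi$, the field $z$ calibrates $u$. ∎

For solutions, $z$ can be chosen measurable in $(x,t)$ by applying Hahn–Banach in space-time.

### The heat semigroup

Let $P_\sigma$ be the Neumann or periodic heat semigroup, with kernel $G_\sigma$. For $0<\sigma\le1$, the Gaussian bounds [EI] imply
$$
G_\sigma+\sigma^{1/2}|\nabla_yG_\sigma|+\sigma|\partial_\sigma G_\sigma|\le C\sigma^{-n/2}e^{-|x-y|/\sqrt\sigma}.\tag{2.5}
$$
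Thus $P_\sigma:L^p\to L^q$ has norm at most $C\sigma^{-\frac n2(\frac1p-\frac1q)}$ for $q\geq p$. The operators $\nabla P_\sigma$ and $P_\sigma\operatorname{div}$ obey this bound with an extra factor $\sigma^{-1/2}$, and $\Delta P_\sigma$ with an extra factor $\sigma^{-1}$.

Let $W^{-1,p}=(W^{1,p'}(\Omega))^*$. Its elements are the functionals $F_1+\operatorname{div}F$ with $F_1,F\in L^p$. The operators $P_\sigma$, $\sigma\le1$, are uniformly bounded on $W^{-1,p}$. We also use maximal regularity in this space (see [HR]): if $y_t-\Delta y=\operatorname{div}F$ on a time interval of length at most one, with zero initial value, then
$$
\|\nabla y\|_{L^p_{x,t}}\le C_p\|F\|_{L^p_{x,t}}.\tag{2.6}
$$

For nonnegative measures $\mu_t$, $0<t\le T\le1$, consider the conditions
$$
\|P_\sigma\mu_t\|_\infty\le A(\sigma^{-1/2}+t^{-1})\quad(0<\sigma\le1),\tag{M1}
$$
$$
\Big\|\int_0^tP_{t-s}\mu_s\,ds\Big\|_\infty\le A.\tag{M2}
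$$

**Lemma 3.** *Assume (M1). For Borel functions $g$ with $|g|\le1$,*
$$
\|\nabla P_\sigma(g\mu_t)\|_p\le C\big(\sigma^{-1+\frac1{2p}}t^{-\frac1p}+\sigma^{-\frac12}t^{-1}\big).\tag{2.7}
$$
*If $0\le v\le1$ solves $v_t=\Delta v+a(1-v)-v\mu_t$ in the sense of (1.3), then*
$$\|\nabla v(t)\|_p\le C_pt^{-1/2},\qquad v(t)\ge ct.$$
*If (M2) also holds, then $v\ge c\operatorname{ess\,inf}v(0)$. The constants depend on $A$.*

*Proof.* Taking $\sigma=1$ in (M1) gives $\mu_t(\Omega)\le C/t$. Interpolation gives
$$\|P_\sigma\mu_t\|_p\le C(\sigma^{-1/2}+t^{-1})^{1-1/p}t^{-1/p}.$$
Writing $P_\sigma=P_{\sigma/2}P_{\sigma/2}$ proves (2.7). The gradient bound follows from (2.7) and Duhamel's formula on $[t/2,t]$.

Fix $t$ and put $y(s)=-\log(v(s)+\varepsilon+a(t-s))$. Testing the equation with $\psi e^{y}$ shows that, weakly,
$$y_s-\Delta y=-|\nabla y|^2+ve^{y}(a+\mu_s)\le a+\mu_s .$$
Test this against nonnegative solutions of the backward heat equation and let $\varepsilon\to0$. This gives
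$$
v(t)\ge\big(\operatorname{ess\,inf}v(t_0)+a(t-t_0)\big)\exp\Big(-a-\Big\|\int_{t_0}^tP_{t-s}\mu_s\,ds\Big\|_\infty\Big).
$$
Take $t_0=t/2$ and use (M1), or take $t_0=0$ and use (M2). ∎

## 3. Density and positivity for every weak solution

**Proposition 4.** *Every weak solution on $[0,T]$ satisfies (1.5). It has a calibration $z$ with*
$$u_t=\operatorname{div}z+z\cdot\nabla\phi.\tag{3.1}$$
*For $t\le\min(T,1)$, condition (M1) holds and*
$$\int_0^t\|\nabla\phi\|_2\,ds\le Ct^{1/4}.\tag{3.2}$$
*If the data are nondegenerate, then for these $t$ we also have (M2), $\rho\ge c$ and $\|\nabla\phi(t)\|_p\le C_pt^{-1/2}$. Here the constants also depend on $\operatorname{ess\,inf}(v_0^2+\delta)$.*

*Proof.* By time translation it suffices to consider $t\le1$. Fix $x_0$ and $0<r\le1$, and set
$$
\eta=e^{-|x-x_0|/r},\qquad\langle g\rangle=r^{-n}\int\eta g,\qquad X(t)=r^{-n}\int\eta\,d\mu_t .
$$
Then $|\nabla\eta|\le\eta/r$ and $\langle1\rangle\le C$.

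**Step 1: the logarithm of $v$.** Put $\ell_\varepsilon=\log\frac{1+\varepsilon}{v+\varepsilon}\ge0$ and $\ell=\ell_{\sqrt\delta}$. Test (1.3) with $\eta/(v+\varepsilon)$. Since $\frac{1-v}{v+\varepsilon}=e^{\ell_\varepsilon}-1\ge\frac12\ell_\varepsilon^2$, we get
$$
\frac d{dt}\langle\ell_\varepsilon\rangle+\frac12\langle|\nabla\ell_\varepsilon|^2\rangle+\frac a2\langle\ell_\varepsilon^2\rangle\le X+Cr^{-2}.
$$
Let $0\le t_0<t\le t_0+2r$, and let $\theta:[t_0,t]\to[0,1]$ be Lipschitz and nondecreasing. Set
$$\Theta=1+r\int_{t_0}^t\theta'^2+r\,\theta(t_0)^2\|\ell(t_0)\|_\infty,$$
omitting the last term if $\theta(t_0)=0$.

Multiply the differential inequality by $r\theta^2$ and integrate. Use $2\theta\theta'\ell_\varepsilon\le\frac a4\theta^2\ell_\varepsilon^2+C\theta'^2$ and let $\varepsilon\downarrow\sqrt\delta$. This gives
$$
r\int_{t_0}^t\theta^2\langle|\nabla\ell|^2+\ell^2\rangle\le C\Theta+Cr\int_{t_0}^t\theta^2X.\tag{3.3}
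$$
Since $X$ is integrable, $\ell$ and $\phi$ belong to $L^2_{\rm loc}((0,T];H^1)$. Also $|\nabla\phi|\le4|\nabla\ell|$. Lemma 2 now gives (3.1).

**Step 2: a time-averaged bound.** Put $Y=\langle|\nabla\phi|^2\rangle$. Multiplying (3.1) by $\eta u$ and using (2.1) gives
$$\frac12\frac d{dt}\langle u^2\rangle+X\le C(r^{-1}+Y^{1/2}).$$
Hence $\int\theta^2X\le C+C(r\int\theta^2Y)^{1/2}$. Together with (3.3), this yields
$$
\int_{t_0}^t\theta^2(X+rY)\le C\Theta.\tag{3.4}
$$
For $r\le t/3$, take $t_0=t-2r$ and let $\theta$ rise linearly from $0$ to $1$ on $[t-2r,t-r]$. We obtain
$$\int_{t-r}^t(X+rY)\le C.\tag{3.5}$$

**Step 3: a bound at every time.** The functional $J(\xi)=\int\eta\,d|D\xi|$ is convex and lower semicontinuous on $L^2$. By (2.1), $-\operatorname{div}(\eta z)\in\partial J(u)$. This subgradient and $u_t$ both belong to $L^2_{\rm loc}((0,T];L^2)$. The chain rule for convex functionals [Br, Lemme 3.3] therefore shows that $X$ is locally absolutely continuous, with
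$$
X'=-r^{-n}\int u_t\operatorname{div}(\eta z)\le\big\langle-u_t^2+|u_t|(|\nabla\phi|+r^{-1})\big\rangle\le Y+Cr^{-2}.
$$
Integrate from $s$ to $t$ and average over $s\in[t-r,t]$. By (3.5), $X(t)\le C/r$. Thus $\mu_t(B_r)\le Cr^{n-1}$ for $r\le t/3$.

Covering larger balls proves the first estimate in (1.5). By (2.5), this implies (M1). Lemma 3 then gives the second estimate in (1.5).

**Step 4: the initial layer.** Apply (3.4) with $r=1$, $\theta=1$ and $t_0=t/2$. Since $v(t/2)\ge ct$, we get $\int_{t/2}^t\|\nabla\phi\|_2^2\le C\log(2/t)$. Cauchy–Schwarz and a dyadic sum give (3.2).

For nondegenerate data, $\ell(0)$ is bounded. Apply (3.4) with $r=\sqrt t$, $\theta=1$ and $t_0=0$. By (2.5),
$$\int_0^{t/2}P_{t-s}\mu_s(x_0)\,ds\le C\int_0^tX\le C.$$
The integral over $[t/2,t]$ is bounded by (M1). This proves (M2), and Lemma 3 gives the remaining assertions. ∎

## 4. Construction of a regular solution

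**Proposition 5.** *Suppose $|u_0|\le M$ and $v_0^2+\delta\ge m>0$. There are $T,K>0$ and a weak solution on $[0,T]$ with*
$$|u|\le M,\qquad \rho\ge1/K,\qquad|v_t|+|\phi_t|\le K/t.$$
*For every $p$ there are $T_p,C_p>0$ such that, for a.e. $t\le T_p$,*
$$
\big\|(|u_t|-2M/t)_+\big\|_p\le C_pt^{-1/2},\qquad
\Big(\frac1t\int_{t/2}^t\|\nabla v_t\|_p^p\Big)^{1/p}\le C_pt^{-3/2}.
$$
*All these constants depend on the data only through $M$ and $m$.*

We first prove a linear estimate. For $p\ge4n$, consider the condition
$$
\partial_t\mu=F_0+F_1+\operatorname{div}F,\qquad\|F_0\|_\infty\le At^{-2},\quad\|F_1\|_p+\|F\|_p\le t^{-5/4}.\tag{M3}
$$

**Lemma 6.** *Let $\mu\ge0$ be a Lipschitz function on $\overline\Omega\times[0,T]$, $T\le1$, that vanishes near $t=0$ and satisfies (M1)–(M3). Let $v$ solve $v_t=\Delta v+a(1-v)-v\mu$, with $v_0$ as in Proposition 5. Then*
$$\rho\ge1/K,\qquad |v_t|+|\phi_t|\le K/t,\qquad\|\nabla v\|_p+\|\nabla\phi\|_p\le C_pt^{-1/2},$$
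$$\Big(\frac1t\int_{t/2}^t\big(\|\nabla v_t\|_p^p+\|\nabla\phi_t\|_p^p\big)\Big)^{1/p}\le C_pt^{-3/2}.$$
*The constants depend on $A$ and $m$, and $K$ is independent of $p$.*

*Proof.* The solution is classical for $t>0$, and $0\le v\le1$. Lemma 3 bounds $\nabla v$, and bounds $\rho$ from below. So $\phi$ is a smooth function of $v$ with bounded derivatives, and it suffices to estimate $q=v_t$. This function is a mild solution of
$$
q_t-\Delta q=-(a+\mu)q-vF_0-F_2-\operatorname{div}(vF),\qquad F_2=vF_1-F\cdot\nabla v,
$$
where $\|F_2\|_{p/2}\le C_pt^{-7/4}$.

For the supremum bound we use (M3) with exponent $4n$, which costs at most a factor $\max(1,|\Omega|)$. Then
$$
\big\|P_\sigma\big(vF_0+F_2+\operatorname{div}(vF)\big)\big\|_\infty\le C\big(t^{-2}+\sigma^{-1/4}t^{-7/4}+\sigma^{-5/8}t^{-5/4}\big).
$$
The integral of the right side over $0<\sigma<t$ is at most $C/t$.

The number $Q=\sup_tt\|q(t)\|_\infty$ is finite because $\mu$ vanishes near zero. For $\varepsilon\le1/2$, the equation for $v$ and (M1) give
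$$\|P_{\varepsilon t}q(t-\varepsilon t)\|_\infty\le C/(\varepsilon t).$$
Duhamel's formula on $[t-\varepsilon t,t]$ therefore yields
$$
t\|q(t)\|_\infty\le\frac C\varepsilon+CQ\int_0^{\varepsilon t}(\sigma^{-1/2}+t^{-1})\,d\sigma\le\frac C\varepsilon+C\sqrt\varepsilon\,Q .
$$
Choosing $\varepsilon$ small gives $Q\le C$.

To estimate $\nabla q$ on $[t/2,t]$, use Duhamel's formula from time $t/4$. The initial value and $vF_0$ contribute at most $Ct^{-3/2}$ in $L^p$. By (2.7), the term $(a+\mu)q$ contributes at most $C_pt^{-3/2}$. The term $F_2$ contributes at most
$$C_pt^{-7/4}\int_0^t\sigma^{-\frac12-\frac n{2p}}\,d\sigma\le C_pt^{-3/2}.$$
By (2.6), the term $\operatorname{div}(vF)$ contributes at most $C_pt^{-5/4}$ to the $L^p$ time average. ∎

*Proof of Proposition 5.*

**Step 1: the scheme.** Let $t_j=jh$ and $\mu_0=0$, and set $\mu^h=0$ on $[0,t_1]$. Suppose $\mu^h$ is known on $[0,t_j]$. Let $v^h$ solve the linear equation of Lemma 6 with this potential. Put $\rho_j=v^h(t_j)^2+\delta>0$ and $\phi_j=\log\rho_j$. Let $u_j$ minimize
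$$\xi\longmapsto\int\rho_j\,d|D\xi|+\frac1{2h}\int\rho_j(\xi-u_{j-1})^2 .$$
Put $\mu_j=|Du_j|$, and extend $\mu^h$ affinely to $[t_j,t_{j+1}]$ with $\mu^h(t_{j+1})=P_h\mu_j$.

Truncation gives $|u_j|\le M$. By Lemma 2, $u_j$ has a calibration $z_j$ with
$$w_j:=\frac{u_j-u_{j-1}}h=\operatorname{div}z_j+z_j\cdot\nabla\phi_j .$$
Let $\eta>0$ be Lipschitz and let $\xi$ be smooth with $|\xi|\le M$. Multiplying by $\eta(u_j-\xi)$, using (2.2) and summing gives
$$
\begin{aligned}
\frac12\int\eta(u_J-\xi)^2+h\sum_{j=1}^J\int\eta\,d\mu_j\le{}&\frac12\int\eta(u_0-\xi)^2+t_J\int\eta|\nabla\xi|\\
&+2Mh\sum_{j=1}^J\int\big(|\nabla\eta|+\eta|\nabla\phi_j|\big).
\end{aligned}\tag{4.1}
$$

We prove by induction that $\mu^h$ satisfies (M1)–(M3) up to a time $T_p$ independent of $h$. The constants are chosen in the following order. First, $A$ is fixed in Step 3 and depends only on $M$ and $\Omega$. It determines $K$ through Lemma 6. Then $p\ge p_1:=\max(4n,4K)$ is arbitrary, and finally $T_p$ is small. We write $L$ for constants that may depend on $A,M,m,p$, but not on $h$ or $T_p$.

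The conditions are trivial on $(0,t_1]$. Suppose they hold on $(0,t_J]$, where $t_{J+1}\le T_p$. Then Lemma 6 applies on $(0,t_J]$.

**Step 2: the velocity estimate.** Set $\zeta_j=t_jw_j-u_j$. Then
$$
\zeta_1=-u_0,\qquad\zeta_{j+1}=ju_{j+1}-(j+1)u_j,\qquad\zeta_{j+1}-\zeta_j=t_j(w_{j+1}-w_j).
$$
The last identity can be written as
$$
\zeta_{j+1}-\frac{t_j}{\rho_{j+1}}\operatorname{div}\big(\rho_{j+1}(z_{j+1}-z_j)\big)=\zeta_j+t_jz_j\cdot\nabla(\phi_{j+1}-\phi_j)=:\tilde\zeta_j .
$$
Let $\Psi(s)=(|s|-M)_+^p$. The fields $z_{j+1}$ and $z_j$ calibrate $ju_{j+1}$ and $(j+1)u_j$, respectively. Thus (2.3) with $\beta=\Psi'$, together with the convexity of $\Psi$, gives
$$\int\rho_{j+1}\Psi(\zeta_{j+1})\le\int\rho_{j+1}\Psi(\tilde\zeta_j).$$
Put $y_j=(\int\rho_j\Psi(\zeta_j))^{1/p}$, so that $y_1=0$. For $j<J$ we have $\rho_{j+1}/\rho_j\le(t_{j+1}/t_j)^K$. Since $K/p\le1/4$,
$$
t_{j+1}^{-1/4}y_{j+1}\le t_j^{-1/4}y_j+C\int_{t_j}^{t_{j+1}}s^{3/4}\|\nabla\phi^h_t(s)\|_p\,ds .
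$$
Summing, and using Lemma 6 on dyadic intervals, gives $y_j\le Lt_j^{1/2}$. Since $t_jw_j=\zeta_j+u_j$, we conclude that
$$
\max(|w_j|,|\operatorname{div}z_j|)\le\frac{2M}{t_j}+g_j,\qquad\|g_j\|_p\le Lt_j^{-1/2}\qquad(1\le j\le J),\tag{4.2}
$$
for some functions $g_j\ge0$.

**Step 3: closing the induction.** We check the three conditions on $(0,t_{J+1}]$.

*Condition (M1).* Apply (2.1) with $\psi=G_\sigma(x,\cdot)$. By (4.2),
$$
\|P_\sigma\mu_j\|_\infty\le C(\sigma^{-1/2}+t_j^{-1})+L\sigma^{-1/8}t_j^{-1/2}\le(C+Lt_j^{1/4})(\sigma^{-1/2}+t_j^{-1}),
$$
where $C=C(M,\Omega)$. On $[t_j,t_{j+1}]$, the function $\mu^h$ is a convex combination of $P_h\mu_{j-1}$ and $P_h\mu_j$. For small $T_p$, this proves (M1) with a constant depending only on $M$ and $\Omega$.

*Condition (M2).* The part over $[t/2,t]$ is controlled by (M1). For the part over $[0,t/2]$, use (2.5) and (4.1), with $\xi=0$ and $\eta=e^{-|\cdot-x|/\sqrt t}$. Since $\int\eta|\nabla\phi_j|\le Lt^{n/2-1/8}t_j^{-1/2}$, this part is at most $C(M,\Omega)+Lt^{3/8}$.

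*Condition (M3).* On $(t_j,t_{j+1})$ we have $\partial_t\mu^h=P_h(\mu_j-\mu_{j-1})/h$. Put $W=4M/t_j+g_j+g_{j-1}$, with $g_0=0$. Applying (2.2) to the positive and negative parts of $\psi$ gives
$$\frac1h\Big|\int\psi\,d(\mu_j-\mu_{j-1})\Big|\le\int\big(W|\nabla\psi|+W^2|\psi|\big).$$
For $j=1$, this follows by comparing $u_1$ with the zero function.

By Hahn–Banach, $(\mu_j-\mu_{j-1})/h=f_0+\operatorname{div}f$ with $|f|\le W$ and $|f_0|\le W^2$. Split $f_0$ into a part bounded by $32M^2t_j^{-2}$ and a remainder of $L^{p/2}$ norm at most $L/t_j$. Since $L^{p/2}\subset W^{-1,p}$, the remainder plus $\operatorname{div}f$ has $W^{-1,p}$ norm at most $L/t_j$. Applying $P_h$ preserves these bounds, up to a change of $L$. For small $T_p$ we have $L/t_j\le t_{j+1}^{-5/4}$, and (M3) follows.

We can therefore fix $A$ depending only on $M$ and $\Omega$, and the induction closes. The scheme itself does not depend on $p$.

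**Step 4: the limit.** Let $T=T_{p_1}/2$, and let $u^h$ be the affine interpolant of the $u_j$. The preceding bounds, BV compactness and Arzelà–Ascoli give a subsequence along which

- $u^h\to u$ in $C_{\rm loc}((0,T];L^2)$;
- $v^h\to v$ locally uniformly on $\overline\Omega\times(0,T]$.

Take $\eta=1$ in (4.1), with $\xi$ close to $u_0$ in $L^2$. This shows that $\|u^h(t)-u_0\|_2$ and $\int_0^t\!\int\mu^h$ tend to zero as $(t,h)\to(0,0)$. It also shows that $\int_0^T|Du|(\Omega)\,dt<\infty$. Moreover,
$$\|v^h(t)-P_tv_0\|_1\le Ct+\int_0^t\!\!\int\mu^h.$$
Hence both sequences converge in $C([0,T];L^2)$, and the limits attain the data.

Let $\hat u^h$ and $z^h$ be the piecewise constant interpolants. We may assume $z^h\rightharpoonup z$ and $\operatorname{div}z^h\rightharpoonup\operatorname{div}z$ in $L^2$, locally in time. Then $\rho u_t=\operatorname{div}(\rho z)$. For $0\le\psi\in C_c^1(\overline\Omega\times(0,T))$, (2.1) and lower semicontinuity give
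$$
\iint\psi\,d|Du|\,dt\le\lim_{h\to0}\iint\psi\,d|D\hat u^h|\,dt=\iint\psi\,d(z,Du)\,dt\le\iint\psi\,d|Du|\,dt .
$$
So $z$ calibrates $u$ for a.e. $t$, and $\mu^h\,dx\,dt\rightharpoonup|Du|\,dt$ locally in time. The first fact gives (1.4). The second, together with the locally uniform convergence of $v^h$, gives (1.3). The asserted estimates pass to the limit by convexity, after decreasing $T_p$. ∎

## 5. Uniqueness

**Proposition 7.** *Let $(\bar u,\bar v)$ be the solution constructed in Proposition 5. Every weak solution $(u,v)$ with the same data agrees with it on an initial time interval.*

*Proof.* All estimates below are asserted for small $t$. The threshold and the constants may depend on the two solutions and on the exponents involved. Put
$$U=u-\bar u,\qquad V=v-\bar v,\qquad B=|\bar u_t|+|\nabla\phi|+|\nabla\bar\phi|+|\nabla\bar v|.$$
By Propositions 4 and 5, $\rho$ and $\bar\rho$ are bounded below, $\mu$ and $\bar\mu$ satisfy (M1) and (M2), and
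$$B\le C/t+g,\qquad\|g(t)\|_p\le C_pt^{-1/2}\quad\text{for every }p.\tag{5.1}$$
From (3.1) we obtain $|\operatorname{div}\bar z|\le B$, $|\operatorname{div}z-U_t|\le B$ and
$$
\bar\rho U_t=\operatorname{div}\big(\bar\rho(z-\bar z)\big)+\bar\rho z\cdot\nabla(\phi-\bar\phi).\tag{5.2}
$$
The lower bounds for the weights also give
$$|\nabla(\phi-\bar\phi)|\le C\big(|\nabla V|+|V||\nabla\bar v|\big).\tag{5.3}$$

We will show that for arbitrarily large $N$,
$$\|U(t)\|_p\le C_{p,N}\,t^N\quad\text{for every }p.\tag{5.4}$$

**Step 1: the case $N=1/2$, and continuity in time.** Both orientations solve an equation $u_t=\operatorname{div}z+f$ with $\|f(t)\|_p\le C_pt^{-1/2}$. By (2.3) with $\psi=1$, any two solutions of equations of this form satisfy
$$\frac d{dt}\|u_1-u_2\|_p\le\|f_1-f_2\|_p.\tag{5.5}$$
This gives (5.4) for $N=1/2$.

Next let $t/2\le s<t$. Put $\tau_*=\frac14\sqrt{t(t-s)}$, $t_0=s-\tau_*$ and $\lambda=1+(t-s)/\tau_*$. Note that $t_0\ge t/4$. Apply (5.5) for $0\le\tau\le\tau_*$ to the functions $u(t_0+\tau)$ and $\lambda^{-1}u(t_0+\lambda\tau)$. We get
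$$
\|u(t)-u(s)\|_p\le C(\lambda-1)+C_p\tau_*t^{-1/2}\le C_p\Big(\frac{t-s}t\Big)^{1/2}.\tag{5.6}
$$
The same bound holds for $\bar u$, and hence for $U$.

In Steps 2–4 we assume (5.4) for some $N\ge1/2$ and prove it for $N+1/4$.

**Step 2: the difference of the measures on one time interval.** Let $I=[b-\sigma,b]$ with $0<\sigma\le b/2$. Define
$$Z_I=\int_IP_{b-s+\sigma/2}\big(\bar v(\mu_s-\bar\mu_s)\big)\,ds .$$
We claim that
$$\|Z_I\|_p\le C_pb^N(\sigma/b)^{1/2}.\tag{5.7}$$

Fix $x$, and put $\psi(y,s)=G_{b-s+\sigma/2}(x,y)\,\bar v(y,s)\ge0$. Let $\Gamma=\sigma^{-n/2}e^{-|x-y|/\sqrt{2\sigma}}$. On $I$ we have $|\bar v_t|\le K/\sigma$, so (2.5) gives
$$\psi+\sigma|\partial_s\psi|\le C\Gamma,\qquad|\nabla\psi|\le C(\sigma^{-1/2}+B)\Gamma .$$
Set $R(x,s)=\int|U|(|\nabla\psi|+B\psi)\,dy$. By (2.2) and the bounds on $\operatorname{div}\bar z$ and $\operatorname{div}z-U_t$,
$$-R\le\int\psi\,d(\mu_s-\bar\mu_s)\le R-\int\psi\,UU_t .$$
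Consequently,
$$|Z_I(x)|\le\int_IR\,ds+\frac12\Big|\int_I\!\int\psi\,\partial_s\big(U(s)^2-U(b)^2\big)\,dy\,ds\Big| .$$

By Young's convolution inequality, the first term has $L^p_x$ norm at most
$$C\sigma\operatorname*{ess\,sup}_I\big(\sigma^{-1/2}\|U\|_p+\|U\|_{2p}\|B\|_{2p}\big)\le C_pb^N(\sigma^{1/2}+\sigma/b).$$
In the second term, integrate by parts in $s$. By (5.4) and (5.6), its $L^p_x$ norm is at most
$$C\sup_{s\in I}\|U(s)+U(b)\|_{2p}\|U(s)-U(b)\|_{2p}\le C_pb^N(\sigma/b)^{1/2}.$$
This proves (5.7).

**Step 3: summing the intervals.** Put
$$H(t)=\int_0^tP_{t-s}\big(\bar v(\mu_s-\bar\mu_s)\big)\,ds .$$
Partition $(0,t)$ into the left intervals $[2^{-i-1}t,2^{-i}t]$ and the right intervals $[t-2^{-i}t,t-2^{-i-1}t]$, for $i\ge1$. Writing each interval as $I=[b-\sigma,b]$, we have
$$H(t)=\sum_IP_{t-b-\sigma/2}Z_I.$$
The time $t-b-\sigma/2$ is comparable to $t$ for left intervals and to $\sigma$ for right intervals. Using (5.7) with $p=2n$ gives
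$$\|H(t)\|_\infty\le C\sum_{\rm left}t^{-1/4}b^N+C\sum_{\rm right}\sigma^{-1/4}t^N(\sigma/t)^{1/2}\le Ct^{N-1/4}.$$

Now consider $\|\nabla H(t)\|_p$. By (5.7), the left intervals together contribute at most $C_pt^{N-1/2}$, and so does each right interval. By (2.7), a right interval also contributes at most $Ct^{-1}\sigma^{1/(2p)}$. Use this second bound when $\sigma\le t^{2p(N+1)}$; those intervals contribute at most $C_pt^N$ in total. Only $O(\log(2/t))$ right intervals remain. Hence
$$\|\nabla H(t)\|_p\le C_pt^{N-1/2}\log(2/t)\le C_pt^{N-3/4}.$$

**Step 4: improving the exponent.** The function $S=V+H$ vanishes at $t=0$ and satisfies
$$S_t-\Delta S=-(a+\mu_t)V=(a+\mu_t)(H-S).\tag{5.8}$$
It is bounded and belongs to $L^2_{\rm loc}(H^1)$. Also $S_t\in L^2_{\rm loc}((H^1)^*)$, because (2.1) gives
$$\int|\psi|\,d\mu_t\le C(1+\|\operatorname{div}z\|_2)\|\psi\|_{H^1}.$$
We may therefore test (5.8) with $S(S^2+\varepsilon^2)^{-1/2}$ times a nonnegative solution of the backward heat equation. The term $-(a+\mu_t)S$ has the favourable sign. Letting $\varepsilon\to0$ and using (M2), we obtain
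$$|S(t)|\le\int_0^tP_{t-s}\big((a+\mu_s)|H(s)|\big)\,ds\le Ct^{N-1/4}.$$
Thus $\|V(t)\|_\infty\le Ct^{N-1/4}$. Duhamel's formula for (5.8) and (2.7) then give
$$
\|\nabla S(t)\|_p\le C\int_0^ts^{N-\frac14}\Big((t-s)^{-1+\frac1{2p}}s^{-\frac1p}+(t-s)^{-\frac12}s^{-1}\Big)ds\le C_pt^{N-3/4}.
$$
By (5.3) and Step 3, $\|\nabla(\phi-\bar\phi)\|_p\le C_pt^{N-3/4}$.

Let $y=(\int\bar\rho|U|^p)^{1/p}$ with $p\ge4K$. Multiply (5.2) by $|U|^{p-2}U$, and use (2.3) and $\bar\phi_t\le K/t$. This gives
$$y'\le\frac y{4t}+C_pt^{N-3/4}.$$
Since $t^{-1/4}y\to0$ as $t\to0$, integration yields $y\le C_pt^{N+1/4}$. Smaller $p$ follow by Hölder's inequality. By induction, $\|U(t)\|_2+\|V(t)\|_2=O(t^N)$ for every $N$.

**Step 5: Gronwall's inequality.** Let $\gamma=\mu_t-(\bar z,Du)\ge0$, so that $\mu_t-\bar\mu_t=\gamma+(\bar z,DU)$. Test the difference of the equations (1.3) with $V$. Since $-V\bar v\le\bar v^2\le\bar\rho$, (2.1) gives
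$$
\begin{aligned}
\frac12\frac d{dt}\|V\|_2^2+\|\nabla V\|_2^2&\le-\int V\bar v\,d(\mu_t-\bar\mu_t)\\
&\le\int\bar\rho\,d\gamma+C\int|U|(|\nabla V|+B|V|).
\end{aligned}
$$
Next multiply (5.2) by $U$. Since $(z,DU)-(\bar z,DU)\ge\gamma$,
$$
\frac12\frac d{dt}\int\bar\rho U^2+\int\bar\rho\,d\gamma\le\frac K{2t}\int\bar\rho U^2+C\int|U|(|\nabla V|+B|V|).
$$
When we add these inequalities, the terms containing $\gamma$ cancel. By (5.1) with $p=4n$ and the Sobolev inequality,
$$\|BV\|_2\le Ct^{-1}\|V\|_2+Ct^{-1/2}\|V\|_{H^1}.$$
After absorbing $\|\nabla V\|_2^2$, the quantity $D=\int(V^2+\bar\rho U^2)$ satisfies $D'\le C_0D/t$ on a fixed initial interval. Hence $D(t)\le(t/s)^{C_0}D(s)$ for $0<s<t$. Since $D$ vanishes to infinite order at zero, letting $s\to0$ gives $D(t)=0$. ∎

## 6. Proof of Theorem 1

**Uniqueness.** Take two weak solutions with the same nondegenerate data, and let $[0,t_*]$ be the maximal interval on which they agree. Their common value at $t_*$ is nondegenerate, by hypothesis if $t_*=0$ and by (1.5) otherwise. If both continue beyond $t_*$, Proposition 7 shows that they agree beyond $t_*$. This contradicts maximality.

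**Global existence and regularity.** Let a weak solution satisfy $|u|\le M$, and fix $t_0>0$. By (1.5), Proposition 5 applies at every starting time $s\ge t_0/2$, with constants independent of $s$. By uniqueness, the restarted solution agrees with the original one wherever both exist.

Gluing on overlapping intervals gives global existence for nondegenerate data, with $|u|\le\|u_0\|_\infty$. The same argument, together with Lemma 3, proves (1.6) for every weak solution. It also shows that $v\in W^{1,p}_{\rm loc}((0,\infty);W^{1,p})$ for every $p$.

**Stability and degenerate data.** Let uniformly bounded nondegenerate data converge in $L^2$ to $(u_0,v_0)$. The bounds (1.5), (1.6) and (3.2) hold uniformly for the corresponding solutions. Multiplying (3.1) by $u-\xi$ gives the continuous-time version of (4.1) with $\eta=1$.

Step 4 of the proof of Proposition 5 therefore applies. A subsequence converges in every $C([0,T];L^2)$ to a weak solution with data $(u_0,v_0)$. If these data are nondegenerate, uniqueness gives convergence of the whole sequence, which completes (b). Approximating arbitrary data by $(u_0,\max(v_0,1/k))$ proves (a).

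**The energy identity.** Fix $p>\max(n,2)$. The chain rule used in §3 gives
$$\frac d{dt}\int\psi\,d\mu_t=-\int u_t\operatorname{div}(\psi z)$$
for positive Lipschitz $\psi$. By linearity and density this holds for $\psi\in W^{1,p}$, and $t\mapsto\mu_t$ is locally Lipschitz in $(W^{1,p})^*$. The product rule yields
$$\frac d{dt}\int\rho\,d\mu_t=2\int vv_t\,d\mu_t-\int\rho u_t^2 .$$
Combining this with (1.3), tested with $2v_t$, completes (c).

**Finite-time extinction.** For $t\ge1$ we have $\rho\ge c$ and $|\phi_t|\le C$. Also $E(1)\le C$, so $\int_1^\infty\|u_t\|_2^2\le C$. Since $\int\rho\,d\mu_t=-\int\rho uu_t$, it follows that
$$\int_1^\infty\mu_t(\Omega)^2\,dt\le C.\tag{6.1}$$

Put $k=\max(n,2)$ and
$$y(t)=\min_{\alpha\in\mathbb R}\Big(\int\rho|u-\alpha|^k\Big)^{1/k}.$$
This function is locally Lipschitz by (1.6). For the minimizing $\alpha$, the function $b=|u-\alpha|^{k-2}(u-\alpha)$ satisfies $\int\rho b=0$.

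For small $\varepsilon>0$, (2.4) gives $|D(\varepsilon b)|+|D(u-\varepsilon b)|\le|Du|$. Hence $z$ calibrates $b$. Differentiating at the minimizing $\alpha$, we obtain for a.e. $t\ge1$
$$(y^k)'\le Cy^k-k\int\rho\,d|Db|\le Cy^k-c\,y^{k-1}.$$
The last step is the Sobolev–Poincaré inequality $\|b\|_{k/(k-1)}\le C|Db|(\Omega)$. Thus $y'\le C_1y-c_1$ a.e. on $\{y>0\}$.

The Poincaré inequality and $|u|\le M$ give $y^k\le C\mu_t(\Omega)$. By (6.1), $y$ falls below $c_1/(2C_1)$ within a bounded time. It then reaches zero within a further bounded time and stays there. From that time on, $u$ is constant in space. It is also constant in time, because $\int\rho u_t=0$. Finally, $1-v$ then solves the heat equation with absorption rate $a$, and the maximum principle gives (d). ∎
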